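# Exact non-equilibrium entropy production of the driven resonant level model: Arbitrary driving speed, multi-level conductors, and higher order corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate exactly the non-adiabatic entropy production of a resonant level between biased leads, for arbitrary coupling strength and driving speed. Beyond weak coupling, this quantity was previously available only numerically and to leading order in the speed (Tong and Dou, arXiv:2204.09494). Our formula holds for any non-interacting wide-band conductor driven by a gate on one orbital. We also prove that the definition must be restricted to the modes that couple to the driven orbital: for the full current-carrying state, it grows with the duration of a slow cycle. When several orbitals are driven, we give a necessary and sufficient condition for such a restriction to succeed. The exact result yields two orders of the slow-driving expansion in closed form, as well as a lower bound on the total entropy production. Finally, we obtain the population to all orders for a linear ramp, which corrects the published second order term.

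## I. INTRODUCTION

Nanoscale engines and electronic devices operate with a few quantum states that hybridize strongly with their contacts. When such a device is both biased and driven, it dissipates for two reasons: a steady current flows, and the state lags behind the control parameters. For Markovian dynamics the two contributions can be separated. The lag is measured by the non-adiabatic entropy production of Hatano and Sasa [1–3], which obeys its own second law and defines a friction tensor for slow transitions between steady states [4,5]. Much less is known at strong coupling.

The driven resonant level is the standard test case in this regime. With one bath, its slow-driving thermodynamics is well understood [6–9]. With several baths, Semenov and Nitzan [10] extended the scattering expression for the entropy to second order in the speed. Floquet scattering theory gives the total entropy production of periodically driven conductors [11,12], and recent work treats the fluctuations of entropy production in scattering theory [13,14]. These studies follow the entropy carried into the leads, rather than the lag behind the steady state.

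A general expression for the lag was proposed by Dou, Bätge, Levy, and Thoss [15]. With $\hbar=k_B=1$, it reads

$$\delta\dot S=-\mathrm{tr}\big(\hat\rho^{(1)}\,\partial_t\ln\hat\rho_{ss}\big),\qquad \hat\rho^{(1)}=-\int_0^\infty ds\,e^{-i\hat Hs}\,\partial_t\hat\rho_{ss}\,e^{i\hat Hs}.\tag{1}$$

Here $\hat\rho_{ss}$ is the instantaneous steady state of the system and the baths. Tong and Dou [16] evaluated Eq. (1) numerically for a biased resonant level with discretized leads. They also derived a second order correction to the population at equilibrium and conjectured its form at finite bias. To our knowledge, Eq. (1) has neither been evaluated analytically at finite bias and strong coupling nor been extended to finite speed there.

In this paper we do both, for a class of multi-level conductors. The central result is Eq. (9), which is exact for any protocol. We also determine when the quantity behind Eq. (1) vanishes in the quasistatic limit, as an entropy production due to driving should. For the full state of a biased junction it does not. It does for a canonical subset of modes, provided that the driven orbitals see a single distribution function.

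Section II introduces the model and states the results. Section III compares them with the master equation and with Ref. [16], and Sec. IV concludes. The proofs are in the appendices.

## II. THEORY

### A. The driven resonant-level model and its multi-level extension

We consider $n$ orbitals coupled to $M$ lead channels,

$$\hat H=\sum_{ij}[h_S+X(t)]_{ij}\hat d_i^\dagger\hat d_j+\sum_{k\alpha}\epsilon_k\hat c_{k\alpha}^\dagger\hat c_{k\alpha}+\frac1{\sqrt{2\pi\varrho}}\sum_{ik\alpha}\big(V_{i\alpha}\hat d_i^\dagger\hat c_{k\alpha}+\mathrm{h.c.}\big).\tag{2}$$

The leads are infinite and have a constant density of states $\varrho$ (the wide-band limit). Channel $\alpha$ has a Fermi function $f_\alpha$ with inverse temperature $0<\beta_\alpha<\infty$ and chemical potential $\mu_\alpha$. We write $F=\mathrm{diag}(f_\alpha)$.

The drive $X(t)$ is a Hermitian matrix supported on a set of driven orbitals with projector $P$. It is continuous and piecewise smooth, zero for $t\le0$, and constant for $t\ge\tau$. The system starts in its steady state. For a gate on one orbital, $P=|d\rangle\langle d|$ and $\dot X=\dot\epsilon_dP$. The resonant level model is the case $n=1$, with $\Gamma_\alpha=|V_\alpha|^2$ and $\Gamma=\sum_\alpha\Gamma_\alpha$.

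Let $h$ be the one-body Hamiltonian of the system and leads. At fixed $X$ we define

$$h_{\rm eff}=h_S+X-\tfrac i2VV^\dagger,\quad G=(\epsilon-h_{\rm eff})^{-1},\quad a=PGV,\quad b=V^\dagger GP.\tag{3}$$

The spectral function of the driven orbitals is $A=iP(G-G^\dagger)P=aa^\dagger=b^\dagger b$. We assume that there are no bound states, so that all eigenvalues of $h_{\rm eff}$ have negative imaginary part along the protocol. This is automatic for the resonant level, where $A=\Gamma/[(\epsilon-\epsilon_d)^2+\Gamma^2/4]$.

Below, a subscript $0$ on $h,G,a,b,A$ means $X=0$. A prime on a function is an energy derivative, and $\|\cdot\|$ is the Hilbert–Schmidt norm.

### B. Analytical analysis

#### 1. Zeroth Order Quantities

The incoming scattering states of $h$ have amplitudes $GV$ on the orbitals. In this basis, the steady one-body density matrix $\sigma_{ss}$ is multiplication by $F(\epsilon)$.

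We call a set of modes *closed* if it contains the driven orbitals and is invariant under $e^{-iht}$. Since $X$ acts within it, such a set is closed for every $X$, and its reduced state evolves unitarily. The smallest closed set is the *coupled sector* $\mathcal C$. It determines all correlation functions of the driven orbitals. For the resonant level, $\mathcal C$ consists of the dot and the familiar even combination of the leads [17].

In the incoming basis, $\mathcal C$ consists of the functions with values in the range of $a^\dagger(\epsilon)$. Let $\Pi(\epsilon)$ project onto this range. Dyson's equation gives $a=ga_0$ with the invertible matrix $g=(1-PG_0PX)^{-1}$, so $\Pi$ does not depend on $X$. The steady state on $\mathcal C$ is $\Pi F\Pi$.

The key condition is that the driven orbitals see one scalar distribution $\bar f$:

$$aFa^\dagger=\bar f(\epsilon)\,aa^\dagger,\qquad\text{equivalently}\qquad\Pi F\Pi=\bar f\,\Pi.\tag{4}$$

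This condition is independent of $X$. It always holds when one orbital is driven, whatever the rest of the conductor; $\bar f$ is then the local distribution function [18]. It also holds for any number of driven orbitals if the coupling matrices of the leads are proportional to each other.

Under Eq. (4), the steady state on $\mathcal C$ is $\bar f(h)$, with

$$\bar f=\sum_\alpha w_\alpha f_\alpha,\qquad w_\alpha=\frac{(a_0^\dagger a_0)_{\alpha\alpha}}{\mathrm{Tr}\,a_0^\dagger a_0},\qquad\beta_*(\epsilon)=-\frac{\bar f'}{\bar f(1-\bar f)}.\tag{5}$$

The last equation defines an energy-dependent inverse temperature. For the resonant level, $w_\alpha=\Gamma_\alpha/\Gamma$.

#### 2. Entropy Production at Arbitrary Speed

In a finite system, unitarity and $[\hat H,\hat\rho_{ss}]=0$ imply

$$\frac d{dt}\mathrm{tr}\,\hat\rho(\ln\hat\rho-\ln\hat\rho_{ss})=-\mathrm{tr}\big[(\hat\rho-\hat\rho_{ss})\,\partial_t\ln\hat\rho_{ss}\big].\tag{6}$$

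Equation (1) is the leading term of the right side. Its finite-speed counterpart is therefore the relative entropy between the actual state and the instantaneous steady state. For Gaussian states of finitely many modes, the relative entropy is

$$\mathcal R(\sigma\|\tilde\sigma)=\mathrm{Tr}\big[\sigma(\ln\sigma-\ln\tilde\sigma)+(1-\sigma)(\ln(1-\sigma)-\ln(1-\tilde\sigma))\big].\tag{7}$$

It increases when modes are added. For infinitely many modes it is defined, as usual, by the supremum over finite sets of modes [19]. We write $r(p\|q)$ for Eq. (7) with scalar arguments.

We define $\Sigma$ as $\mathcal R(\sigma(\tau)\|\sigma_{ss}(\tau))$ on the coupled sector, and $\Sigma_{\rm all}$ as the same quantity on all modes.

Let $Z(t,t')$ be the $n\times n$ propagator generated by $h_{\rm eff}(t)$. We introduce the Wigner transform of the retarded Green's function and its time derivative,

$$\mathcal G(t,E)=-i\int_0^\infty ds\,e^{iEs}Z\big(t+\tfrac s2,t-\tfrac s2\big),\qquad Y=V^\dagger\,\partial_t\mathcal G\,V.\tag{8}$$

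In Appendix A we prove that, under Eq. (4) and for every protocol,

$$\boxed{\;\Sigma=\int\frac{dE\,d\omega}{4\pi^2}\,\kappa(E,\omega)\,\Big\|\int dt\,e^{i\omega t}\,Y(t,E)\Big\|^2,\qquad\kappa=\frac{r\big(\bar f(E-\frac\omega2)\,\|\,\bar f(E+\frac\omega2)\big)}{\omega^2}.\;}\tag{9}$$

The integrand is non-negative and the integral is finite. The bias enters only through $\kappa$, and the protocol only through $Y$. Freezing the protocol at an intermediate time gives $\Sigma$ at that time.

For the resonant level the formula is fully explicit, because the norm in Eq. (9) equals $\Gamma\,|\int dt\,e^{i\omega t}\partial_t\mathcal G|$ with

$$\mathcal G(t,E)=-i\int_0^\infty ds\,\exp\Big[iEs-\frac{\Gamma s}2-i\int_{t-s/2}^{t+s/2}\epsilon_d(t')\,dt'\Big].\tag{10}$$

Since $\partial_u\,r(p\|\bar f(u))=\beta_*(u)[p-\bar f(u)]$, the weight can also be written as

$$\kappa(E,\omega)=-\int_{-1/2}^{1/2}dx\int_{-1/2}^xdy\;\beta_*(E+x\omega)\,\bar f'(E+y\omega).\tag{11}$$

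The excess work, $W_{\rm ex}=\int dt\,\mathrm{Tr}[\dot X(\sigma-\sigma_{ss})]$, is given by Eqs. (9) and (11) with $\beta_*$ replaced by $1$.

#### 3. Slow Driving

By a slow protocol we mean $X(t)=\xi(t/\tau)$ with $\tau\to\infty$, where $\xi$ is smooth on the real line and constant outside $[0,1]$. Under Eq. (4), Appendix B gives

$$\Sigma=\frac1{4\pi}\int dt\int d\epsilon\;\beta_*^2\,\bar f(1-\bar f)\,\mathrm{Tr}(A\dot XA\dot X)+O(\tau^{-2}).\tag{12}$$

For a gate on one orbital we also obtain the next order:

$$\Sigma=\int dt\,\big(\zeta_2\,\dot\epsilon_d^2+\zeta_3\,\dot\epsilon_d^3\big)+O(\tau^{-3}),\tag{13}$$

$$\zeta_2=\frac1{4\pi}\int d\epsilon\,A^2\frac{(\bar f')^2}{\bar f(1-\bar f)},\qquad\zeta_3=\frac1{24\pi}\int d\epsilon\,A^3\beta_*^3\,\bar f(1-\bar f)(1-2\bar f).\tag{14}$$

The rate $\zeta_2\dot\epsilon_d^2$ is the value of Eq. (1) on the coupled sector.

#### 4. Necessity of the Restriction

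Consider a slow closed loop $\epsilon_d(t)=\epsilon_d(0)+\xi(t/\tau)$, with $\xi(0)=\xi(1)=0$. In Appendix C we prove that

$$\liminf_{\tau\to\infty}\frac{\Sigma_{\rm all}}\tau\ \ge\ \frac2\pi\int_0^1dx\,\xi(x)^2\int d\epsilon\,A_0\,A_{\xi(x)}\sum_\alpha w_\alpha(f_\alpha-\bar f)^2.\tag{15}$$

For the resonant level, the last sum is $\Gamma_L\Gamma_R(f_L-f_R)^2/\Gamma^2$. Hence $\Sigma_{\rm all}$ grows at least linearly in $\tau$ for every non-trivial loop at finite bias. A rate of the form (1) with a finite coefficient would give $1/\tau$. Equation (1) therefore cannot describe the full state with infinite leads.

The reason is that electrons leave the junction in a superposition of the leads that depends on $\epsilon_d$. They keep a record of the protocol, however slow it is. Extensive relative entropies of this type are familiar from steady transport [20].

Appendix C also proves the converse of Eq. (12). If Eq. (4) fails, there are arbitrarily small loops $X(t)$ for which the relative entropy grows at least linearly in $\tau$ on *every* closed set of modes. We thus have the following criterion:

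*There is a closed set of modes on which the entropy production of every slow protocol tends to zero if and only if Eq. (4) holds.*

#### 5. Higher Order Corrections to the Population

For the resonant level, the exact population [21] is linear in $\bar f$. The substitution $f\to\bar f$ conjectured in Ref. [16] is therefore valid at every order. General expansion schemes are given in Ref. [22]. For a linear ramp, Appendix E gives every term in closed form:

$$N^{(m)}=\Big(-\frac{\dot\epsilon_d}\Gamma\Big)^m\int\frac{d\epsilon}{2\pi}\,L_m(\epsilon-\epsilon_d)\,\partial_\epsilon^m\bar f,\qquad L_m(x)=\frac2x\,\mathrm{Im}\Big(1-\frac{2ix}\Gamma\Big)^{-m-1}.\tag{16}$$

The kernels $L_0=A$ and $L_1=\Gamma A^2/2$ reproduce the known zeroth and first orders. The next one is $L_2=(\Gamma^2A^3-\Gamma A^2)/4$. Including the acceleration, the second order term is

$$N^{(2)}=\frac{\dot\epsilon_d^2}{8\pi}\int d\epsilon\Big(A^3-\frac{A^2}\Gamma\Big)\bar f''+\frac{\ddot\epsilon_d}{2\pi}\int d\epsilon\Big(\frac{A^3}3-\frac{A^2}{2\Gamma}\Big)\bar f'.\tag{17}$$

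## III. RESULTS AND DISCUSSION

### A. Weak coupling limit: Master equations

At weak coupling, the population of the resonant level obeys $\dot p=-\Gamma[p-\bar f(\epsilon_d)]$. The Hatano–Sasa entropy production of a transition between steady states is then

$$\Sigma_{\rm ME}=\int dt\,\dot\epsilon_d\,\beta_*(\epsilon_d)\,[p-\bar f(\epsilon_d)].\tag{18}$$

Its expansion has $\zeta_2=\beta_*^2\bar f(1-\bar f)/\Gamma$ and $\zeta_3=\beta_*^3\bar f(1-\bar f)(1-2\bar f)/2\Gamma^2$. These agree with Eq. (14) for $\beta_\alpha\Gamma\to0$, because $\int A^2d\epsilon=4\pi/\Gamma$ and $\int A^3d\epsilon=12\pi/\Gamma^2$.

For one protocol the agreement is exact. Equation (9) remains finite for the unbounded ramp $\epsilon_d=vt$ with $v>0$. The time integral of Eq. (10) then sets $s=\omega/v$, which leaves

$$\Sigma=\frac{\Gamma^2}{v^2}\int d\epsilon\int_0^\infty d\omega\,e^{-\Gamma\omega/v}\,r\big(\bar f(\epsilon)\,\|\,\bar f(\epsilon+\omega)\big).\tag{19}$$

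The exponential is the continuum form of the Demkov–Osherov transition probability [23]. The master equation has the solution $p=(\Gamma/v)\int_0^\infty d\omega\,e^{-\Gamma\omega/v}\bar f(\epsilon_d-\omega)$. Inserting it into Eq. (18) and integrating by parts in $\omega$ also gives Eq. (19). Level broadening thus leaves the total for a complete sweep unchanged, at any coupling, bias, and speed.

### B. Results

#### 1. Friction, Fluctuation, and Entropy Production

For a gate on one orbital, the friction and the force fluctuation are $\gamma=-\int A^2\bar f'\,d\epsilon/4\pi$ and $D=\int A^2\bar f(1-\bar f)\,d\epsilon/4\pi$ [16]. Average over energy with a weight proportional to $A^2\bar f(1-\bar f)$. Then $\gamma=D\langle\beta_*\rangle$ and $\zeta_2=D\langle\beta_*^2\rangle$, so

$$\zeta_2=\frac{\gamma^2}D+D\,\mathrm{Var}(\beta_*).\tag{20}$$

The relation $\zeta_2=\gamma^2/D$, found at weak coupling in Ref. [16], is therefore a lower bound in general. At finite coupling it is attained only if $\bar f$ is itself a Fermi function.

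Take a resonant level between two leads at a common temperature much smaller than $\Gamma$ and $|\mu_L-\mu_R|$. The two steps of $\bar f$ separate. Using $f_\alpha$ as the integration variable at each step, we find

$$\frac{\zeta_2}\beta\to\frac1{4\pi}\sum_\alpha A(\mu_\alpha)^2\Big[1+\frac{1-w_\alpha}{w_\alpha}\ln(1-w_\alpha)\Big].\tag{21}$$

For symmetric coupling, $\zeta_2/\beta\gamma\to2(1-\ln2)$ at every level position. The equilibrium value of this ratio is $1$.

The finite numerical values in Ref. [16] do not conflict with Eq. (15). That calculation deletes the off-diagonal elements of the density matrix in the eigenbasis of $h$. When both leads use the same energy grid, the odd combinations decouple, and their energies strictly interlace those of the coupled block. The deletion then removes all coherence between the two blocks. Since the odd block is independent of $\epsilon_d$, only the coupled sector contributes.

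#### 2. The Second Law at Finite Speed

For the resonant level, concavity of $f(1-f)$ gives $0<\beta_*\le\max_\alpha\beta_\alpha$. Since $\bar f'<0$, Eq. (11) implies, for every protocol,

$$0\le\Sigma\le(\max_\alpha\beta_\alpha)\,W_{\rm ex}.\tag{22}$$

At equilibrium, $\Sigma=\beta W_{\rm ex}$.

The quantity $\Sigma$ also bounds the heat. Let one orbital be driven periodically. Assume that $h_S$ and $V$ are real and that $Z$ decays exponentially; both can be taken for granted for the resonant level. Let $\dot Q_\alpha$ be the mean heat current into reservoir $\alpha$. Appendix D shows that

$$\sum_\alpha\beta_\alpha\dot Q_\alpha\ \ge\ \lim_{\tau\to\infty}\frac\Sigma\tau+\int\frac{d\epsilon}{2\pi}\sum_{\alpha\nu}|S^0_{\alpha\nu}|^2\,r(f_\nu\|f_\alpha).\tag{23}$$

Here the period is fixed as $\tau\to\infty$, and $S^0$ is the elastic Floquet amplitude. Both terms on the right are non-negative. The total entropy production therefore splits into the non-adiabatic part and a non-negative housekeeping part. This extends the Markovian decomposition [2] to arbitrary coupling and frequency.

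#### 3. Second Order Results

For a linear ramp, Ref. [16] gives $N^{(2)}=\dot\epsilon_d^2\int A^3f''d\epsilon/12\pi$. This differs from Eq. (17), even at equilibrium. The derivation there keeps only the delta-function part of $\int_0^\infty e^{i\omega t}dt$.

The difference is $\dot\epsilon_d^2\int(A^3-3A^2/\Gamma)f''d\epsilon/24\pi$. Its kernel integrates to zero, so the two expressions agree at weak coupling. At zero temperature, however,

$$\frac{N^{(2)}}{N^{(2)}_{\text{Ref. [16]}}}=\frac54-\frac{(\epsilon_d-\mu)^2}{\Gamma^2}.\tag{24}$$

The earlier expression thus has the wrong sign for $|\epsilon_d-\mu|>\sqrt5\,\Gamma/2$.

Equation (17) also provides a check on Eq. (14). At equilibrium, an integration by parts in time gives

$$\beta\int dt\,\dot\epsilon_dN^{(2)}=\frac{\beta}{24\pi}\int dt\,\dot\epsilon_d^3\int d\epsilon\,A^3f''.$$

This equals $\int dt\,\zeta_3\dot\epsilon_d^3$, as $\Sigma=\beta W_{\rm ex}$ requires. The two sides were derived independently.

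## IV. CONCLUSION

We have obtained the non-adiabatic entropy production of a biased resonant level, and of any non-interacting wide-band conductor with one gated orbital, at arbitrary coupling and speed. It must be evaluated on the modes coupled to the drive. There it is finite, reduces to the Hatano–Sasa and equilibrium expressions in the appropriate limits, and sharpens the Clausius inequality under periodic driving. For several driven orbitals, Eq. (4) is necessary and sufficient for the construction to work.

Our positivity statements concern the accumulated entropy production, not its instantaneous rate. Interacting dots, and a suitable replacement for Eq. (1) when Eq. (4) fails, remain open problems.

## DATA AVAILABILITY

This work is analytical. No numerical data were generated.

## Appendix A: Derivation of Eq. (9)

**Boundedness of $\kappa$.** The weights $w_\alpha$ are bounded rational functions, so they are smooth. For large $|\epsilon|$, each derivative of $w_\alpha$ is bounded by a constant times $w_\alpha$. Each derivative of $f_\alpha$ is bounded by a constant times $f_\alpha(1-f_\alpha)$. Hence each derivative of $\bar f$ is bounded by a constant times $\min(\bar f,1-\bar f)$ for large $|\epsilon|$, and by continuity everywhere.

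It follows that $\beta_*$ and all its derivatives are bounded. By Eq. (11), so are $\kappa$ and its derivatives.

**The transition kernel.** Let $U(t,t')$ be the one-body propagator, $U=U(\tau,0)$, and $h_\tau=h(\tau)$. Differentiating $U(\tau,t)h(t)U(t,0)$ gives

$$B\equiv h_\tau U-Uh_0=\int_0^\tau dt\,U(\tau,t)\dot X(t)U(t,0).\tag{A1}$$

Thus $\|B\|\le\int\|\dot X\|dt<\infty$. Also, $B$ maps into $\mathcal C$ and vanishes on its complement.

We evaluate $B$ between outgoing states of $h_\tau$ at energy $\epsilon'$ and incoming states of $h_0$ at energy $\epsilon$, both normalized to $2\pi\delta$. The orbital amplitudes obey $i\dot\psi=h_{\rm eff}(t)\psi+Ve^{-i\epsilon t}$. The incoming state therefore has amplitude $-i\int_{-\infty}^tdt_2\,Z(t,t_2)Ve^{-i\epsilon t_2}$ at time $t$. Likewise, the outgoing bra has amplitude $-ie^{-i\epsilon'\tau}\int_t^\infty dt_1\,e^{i\epsilon't_1}V^\dagger Z(t_1,t)$. Hence

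$$e^{i\epsilon'\tau}B(\epsilon',\epsilon)=-\int_{t_2<t<t_1}dt_1\,dt\,dt_2\;e^{i\epsilon't_1-i\epsilon t_2}\,V^\dagger Z(t_1,t)\dot X(t)Z(t,t_2)V.\tag{A2}$$

The argument used for Eq. (A1) also gives

$$(\partial_{t_1}+\partial_{t_2})Z(t_1,t_2)=-i\int_{t_2}^{t_1}dt\,Z(t_1,t)\dot X(t)Z(t,t_2).\tag{A3}$$

We insert this into Eq. (A2) and pass to the mean and the difference of $t_1,t_2$. With $E=(\epsilon+\epsilon')/2$ and $\omega=\epsilon'-\epsilon$, the result is

$$e^{i\epsilon'\tau}B(\epsilon',\epsilon)=\int dt\,e^{i\omega t}\,Y(t,E).\tag{A4}$$

**The relative entropy.** On $\mathcal C$ we have $\sigma=U\bar f(h_0)U^\dagger$ and $\tilde\sigma=\bar f(h_\tau)$. Let $\Delta=\sigma-\tilde\sigma$.

We use the following result [24]. If $h_\tau U-Uh_0=B$ is Hilbert–Schmidt and $\phi$ is Lipschitz, then $\phi(h_\tau)U-U\phi(h_0)$ is Hilbert–Schmidt, and its kernel is that of $B$ times the divided difference of $\phi$. Hence

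$$(\Delta U)(\epsilon',\epsilon)=\frac{\bar f(\epsilon)-\bar f(\epsilon')}{\epsilon'-\epsilon}\,B(\epsilon',\epsilon).\tag{A5}$$

For matrices with eigenvalues $p_j$ and $q_l$, Eq. (7) equals $\sum_{jl}|\langle l|j\rangle|^2r(p_j\|q_l)$, a representation familiar from Ref. [25]. Since $\langle l|\Delta|j\rangle=(p_j-q_l)\langle l|j\rangle$, this is

$$\mathcal R(\sigma\|\tilde\sigma)=\langle\Delta,\,k(\sigma,\tilde\sigma)\,\Delta\rangle,\qquad k(p,q)=\frac{r(p\|q)}{(p-q)^2}.\tag{A6}$$

The bracket is the Hilbert–Schmidt product. Inside $k$, $\sigma$ multiplies $\Delta$ from the right and $\tilde\sigma$ multiplies it from the left.

To extend Eq. (A6) to infinitely many modes, first replace $\sigma$ by $\delta+(1-2\delta)\sigma$, and likewise $\tilde\sigma$. On $[\delta,1-\delta]^2$, $k$ is a uniform limit of polynomials. As a finite set of modes grows, the restrictions of $\sigma$ and $\tilde\sigma$ converge strongly, and that of $\Delta$ converges in Hilbert–Schmidt norm. Thus Eq. (A6) holds for $\delta>0$.

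By joint convexity, $\mathcal R$ and $r$ are convex in $\delta$, and they vanish at $\delta=1/2$. They therefore increase as $\delta\downarrow0$. On the left side this limit commutes with the supremum over modes, and on the right side monotone convergence applies. So Eq. (A6) holds at $\delta=0$. Combining Eqs. (A4)–(A6) gives Eq. (9).

**The excess work.** For matrices, the work is $\sum_{jl}|U_{lj}|^2(\epsilon_l'-\epsilon_j)\bar f(\epsilon_j)$. Its quasistatic part is $\mathrm{Tr}\,\varphi(h_\tau)-\mathrm{Tr}\,\varphi(h_0)$, where $\varphi'=\bar f$. Since $|U_{lj}|^2$ is doubly stochastic,

$$W_{\rm ex}=\sum_{jl}|U_{lj}|^2\int_{\epsilon_j}^{\epsilon'_l}du\,[\bar f(\epsilon_j)-\bar f(u)]=\langle B,\kappa_WB\rangle,$$

where $\kappa_W$ is Eq. (11) with $\beta_*\to1$.

Now approximate $h_0$ by step functions of itself with finitely many values. Each approximant has a finite-dimensional coupled sector. The propagators converge strongly, $\dot X$ has finite rank, and $\bar f$ and $\kappa_W$ are bounded and continuous. Both sides therefore converge, which proves the identity for infinite leads.

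## Appendix B: Derivation of Eqs. (12)–(14)

**Decay of the propagator.** By compactness, there is an $s_0$ such that $e^{-ih_{\rm eff}s_0}$ has operator norm at most $1/4$ along the whole path. The propagator $Z$ is a contraction. By Duhamel's formula, $Z(t+s_0,t)$ differs from the frozen exponential by $O(s_0^2/\tau)$, so its norm is at most $1/2$ for large $\tau$. Hence $Z(t+s,t)=O(e^{-cs})$ for some $c>0$, uniformly in $t$ and $\tau$.

**Expansion of $Y$.** We iterate Duhamel's formula for $Z(t+s/2,t-s/2)$ twice about $h_{\rm eff}(t)$, and expand $X(t+u)-X(t)$ by Taylor's theorem. Each insertion costs a factor $1/\tau$ times a polynomial in $s$. By Eq. (A3), so does each time derivative. The exponential decay is preserved, and all time derivatives vanish unless $-s/2<t<\tau+s/2$.

The first correction to $\mathcal G$ is the known term $\frac i2(G'\dot XG-G\dot XG')$ [26]. Thus $Y=Y^{(0)}+Y^{(1)}+Y^{\rm rem}$, with

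$$Y^{(0)}=b\dot Xa,\qquad Y^{(1)}=\tfrac i2\,\partial_t\big(b'\dot Xa-b\dot Xa'\big).\tag{B1}$$

We use the inner product $\langle Y,\tilde Y\rangle=\int dt\,\frac{dE}{2\pi}\mathrm{Tr}\,Y^\dagger\tilde Y$. By Plancherel's theorem in $s$, the norm of $Y^{(0)}$ is $O(\tau^{-1/2})$. The norms of $\partial_tY^{(0)}$ and $Y^{(1)}$ are $O(\tau^{-3/2})$, and that of $Y^{\rm rem}$ is $O(\tau^{-5/2})$.

**Expansion of $\Sigma$.** Equation (11) gives $\kappa=\kappa_0+\omega\kappa_1+O(\omega^2)$ uniformly in $E$, where

$$\kappa_0=\tfrac12\beta_*^2\bar f(1-\bar f),\qquad\kappa_1=\tfrac1{12}(\beta_*\bar f''-\beta_*'\bar f')=\tfrac1{12}\beta_*^3\bar f(1-\bar f)(1-2\bar f).$$

Multiplication by $\omega$ corresponds to $i\partial_t$. Since $\kappa$ is bounded, Eq. (9) and the Cauchy–Schwarz inequality yield

$$\Sigma=\langle Y^{(0)},\kappa_0Y^{(0)}\rangle+\langle Y^{(0)},\kappa_1\,i\partial_tY^{(0)}\rangle+2\,\mathrm{Re}\langle Y^{(0)},\kappa_0Y^{(1)}\rangle+O(\tau^{-3}).\tag{B2}$$

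The second and third terms are $O(\tau^{-2})$. Since $\|b\dot Xa\|^2=\mathrm{Tr}(A\dot XA\dot X)$, Eq. (12) follows.

**One driven orbital.** Now $g$ is a scalar, $a=ga_0$, $b=gb_0$, and $A=|g|^2A_0$. With $z=\dot\epsilon_dg^2$, Eq. (B1) becomes

$$Y^{(0)}=z\,b_0a_0,\qquad Y^{(1)}=\tfrac i2\dot z\,(b_0'a_0-b_0a_0').$$

It follows that

$$\mathrm{Tr}\,Y^{(0)\dagger}Y^{(1)}=\tfrac i2\,z^*\dot z\,A_0\,(b_0^\dagger b_0'-a_0'a_0^\dagger).$$

The last bracket is purely imaginary, because both of its terms have real part $A_0'/2$. The real part of the trace is then proportional to $\partial_t|z|^2$, so the third term of Eq. (B2) vanishes.

For the second term we use $\partial_{\epsilon_d}\ln g=G_{dd}$ and $\mathrm{Im}\,G_{dd}=-A/2$. These give

$$\mathrm{Re}\,\mathrm{Tr}\,Y^{(0)\dagger}i\partial_tY^{(0)}=-A_0^2\,\mathrm{Im}(z^*\dot z)=\dot\epsilon_d^3A^3,$$

which proves Eqs. (13) and (14).

**Relation to Eq. (1).** On $\mathcal C$, $-\ln\hat\rho_{ss}$ is, up to a constant, the one-body operator $K(h)$ with $K'=\beta_*$. Equation (1) becomes

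$$\delta\dot S=-\dot\epsilon_d^2\int_0^\infty ds\int\frac{d\epsilon\,d\epsilon'}{4\pi^2}\,e^{i(\epsilon'-\epsilon)s}A(\epsilon)A(\epsilon')\,\frac{[\bar f(\epsilon)-\bar f(\epsilon')][K(\epsilon)-K(\epsilon')]}{(\epsilon-\epsilon')^2}.$$

The factor multiplying the exponential is symmetric in $\epsilon$ and $\epsilon'$. The $s$ integral therefore contributes only $\pi\delta(\epsilon-\epsilon')$, and the result is $\zeta_2\dot\epsilon_d^2$.

## Appendix C: Derivation of Eq. (15) and of the necessity of Eq. (4)

Let $\Phi=F$ when all modes are kept, and $\Phi=\Pi F\Pi$ on the coupled sector. In both cases $\Phi$ is continuous except at finitely many energies. For a closed loop, write $e^{ih_0\tau}U=1+\mathcal T$, so that $\|\sigma(\tau)-\sigma_{ss}\|=\|[\mathcal T,\Phi]\|$.

Pinsker's inequality $r(p\|q)\ge2(p-q)^2$ and Eq. (A6) give $\mathcal R\ge2\|\Delta\|^2$ on every finite set of modes. Taking the supremum, we obtain $\mathcal R\ge2\|[\mathcal T,\Phi]\|^2$.

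Duhamel's formula gives $\mathcal T=-i\int dt\,e^{ih_0t}X(t)U(t,0)$. In the incoming basis of $h_0$,

$$\mathcal T(\epsilon+\omega,\epsilon)=-i\int_0^\tau dt\,e^{i\omega t}\,a_0^\dagger(\epsilon+\omega)X(t)\,\tilde a(t,\epsilon),\qquad\tilde a=-iP\int_0^\infty ds\,e^{i\epsilon s}Z(t,t-s)V.$$

By the estimates of Appendix B, $\tilde a=a_{X(t)}+O(1/\tau)$. Setting $\omega=y/\tau$, we find the pointwise limit

$$\frac1\tau\,\mathcal T\Big(\epsilon+\frac y\tau,\epsilon\Big)\to\int_0^1dx\,e^{iyx}\Lambda_x(\epsilon),\qquad\Lambda_x=-i\,a_0^\dagger\,\xi(x)\,a_{\xi(x)}.$$

Fatou's lemma and Plancherel's theorem in $y$ then give

$$\liminf_{\tau\to\infty}\frac{\mathcal R}\tau\ge\frac1\pi\int_0^1dx\int d\epsilon\,\big\|[\Lambda_x(\epsilon),\Phi(\epsilon)]\big\|^2.\tag{C1}$$

For one driven orbital, $\Lambda_x=-i\xi gA_0\,uu^\dagger$, where $u=a_0^\dagger/\sqrt{A_0}$ is a unit vector. We have $|gA_0|^2=A_0A_\xi$ and $\|[uu^\dagger,F]\|^2=2\sum_\alpha w_\alpha(f_\alpha-\bar f)^2$. This proves Eq. (15).

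Suppose now that Eq. (4) fails, and take $\Phi=\Pi F\Pi$. The failure occurs on an open set of energies, so we can choose an energy in it at which $\Pi$ is continuous. At that energy $\Phi$ is not a multiple of $\Pi$.

As $X$ runs over the Hermitian matrices on the driven orbitals, $a_0^\dagger Xa_0$ runs over all Hermitian operators on the range of $\Pi$. Some $X_*$ therefore satisfies $[a_0^\dagger X_*a_0,\Phi]\ne0$. For $\xi=\eta X_*$ we have $\Lambda=-i\eta\,a_0^\dagger X_*a_0+O(\eta^2)$. By continuity, the right side of Eq. (C1) is positive for every sufficiently small non-trivial loop along $X_*$.

Every closed set contains $\mathcal C$, and $\mathcal R$ increases when modes are added. The linear growth therefore holds on every closed set.

## Appendix D: Derivation of Eq. (23)

Let $\Omega$ be the driving frequency and $\epsilon_k=\epsilon+k\Omega$. The Floquet amplitudes $S^k(\epsilon)$ for the transition $\epsilon\to\epsilon_k$ are given by

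$$1-iV^\dagger\mathcal G(t,E)V=\sum_kS^k(E-k\Omega/2)\,e^{-ik\Omega t}.$$

For a protocol that lasts an integer number of periods, $Y$ equals its periodic counterpart restricted to $[0,\tau]$, plus end corrections. The norm of these corrections is bounded independently of $\tau$, because $Z$ decays exponentially.

The spectral weight per unit time of the restricted periodic function converges weakly to its line spectrum. Since $\kappa$ is bounded and continuous, Eq. (9) gives

$$\lim_{\tau\to\infty}\frac\Sigma\tau=\int\frac{d\epsilon}{2\pi}\sum_{k\ne0}\|S^k(\epsilon)\|^2\,r\big(\bar f(\epsilon)\,\|\,\bar f(\epsilon_k)\big).\tag{D1}$$

Floquet scattering theory [27] gives the heat currents

$$\dot Q_\alpha=\int\frac{d\epsilon}{2\pi}\sum_{k\nu}|S^k_{\alpha\nu}(\epsilon)|^2(\epsilon_k-\mu_\alpha)\,[f_\nu(\epsilon)-f_\alpha(\epsilon_k)],$$

together with the sum rules $\sum_{k\alpha}|S^k_{\alpha\nu}(\epsilon)|^2=\sum_{k\nu}|S^k_{\alpha\nu}(\epsilon-k\Omega)|^2=1$.

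In terms of the binary entropy $H$, we have $r(p\|q)=(p-q)\ln[(1-q)/q]-H(p)+H(q)$. As in Ref. [11], the terms containing $H$ cancel by the sum rules, so

$$\sum_\alpha\beta_\alpha\dot Q_\alpha=\int\frac{d\epsilon}{2\pi}\sum_{k\alpha\nu}|S^k_{\alpha\nu}(\epsilon)|^2\,r\big(f_\nu(\epsilon)\,\|\,f_\alpha(\epsilon_k)\big).\tag{D2}$$

For $k\ne0$, Dyson's equation shows that $S^k(\epsilon)$ is a scalar multiple of $b_0(\epsilon_k)a_0(\epsilon)$. For real $h_S$ and $V$ we have $b_0=a_0^T$, and hence

$$|S^k_{\alpha\nu}|^2=w_\alpha(\epsilon_k)\,w_\nu(\epsilon)\,\|S^k\|^2.$$

By joint convexity of $r$, each $k\ne0$ term of Eq. (D2) is at least the corresponding term of Eq. (D1). Keeping the $k=0$ term as it stands gives Eq. (23).

## Appendix E: Derivation of Eqs. (16) and (17)

The exact population is [21]

$$N(t)=\int\frac{d\epsilon}{2\pi}\,\bar f(\epsilon)\,\Gamma\,\Big|\int_0^\infty ds\,\exp\Big[i\epsilon s-\frac{\Gamma s}2-i\int_{t-s}^t\epsilon_d(t')\,dt'\Big]\Big|^2.$$

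We write this as $N=\int d\epsilon\,\bar f(\epsilon)\int\frac{du}{2\pi}e^{-i[\epsilon-\epsilon_d(t)]u}\chi(u)$. Expanding the squared modulus and passing to the mean and the difference of the two integration variables gives

$$\chi(u)=\int_{|u|/2}^\infty ds\,\Gamma e^{-\Gamma s}\exp\Big\{i\int_{-u/2}^{u/2}dy\,[\epsilon_d(t-s+y)-\epsilon_d(t)]\Big\}.\tag{E1}$$

For a linear ramp, the last exponential is $e^{-i\dot\epsilon_dus}$. The term of order $m$ in $\chi$ is then

$$\Big(-\frac{i\dot\epsilon_du}\Gamma\Big)^me^{-\theta}\sum_{j=0}^m\frac{\theta^j}{j!},\qquad\theta=\frac{\Gamma|u|}2.$$

Summing a geometric series, we obtain

$$\int du\,e^{-ixu}e^{-\theta}\sum_{j=0}^m\frac{\theta^j}{j!}=\frac4\Gamma\,\mathrm{Re}\sum_{j=0}^m\Big(1-\frac{2ix}\Gamma\Big)^{-j-1}=L_m(x).$$

Each factor $-iu$ acts as $\partial_x$. Integrating by parts $m$ times gives Eq. (16).

If the series is stopped before order $m\ge1$, Taylor's theorem bounds the remainder in $\chi$ by $|\dot\epsilon_du/\Gamma|^m$. The error in $N$ is therefore at most $|\dot\epsilon_d/\Gamma|^m/2\pi$ times the $L^1$ norm of the Fourier transform of $\partial_\epsilon^m\bar f$. This norm is finite.

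Finally, an acceleration adds $\frac i2\ddot\epsilon_d(us^2+u^3/12)$ to the exponent in Eq. (E1). Its contribution to $\chi$ at this order is

$$\frac{iu\,\ddot\epsilon_d}{\Gamma^2}\,e^{-\theta}\Big(1+\theta+\frac23\theta^2\Big).$$

The corresponding kernel is $\frac43L_2-\frac13L_1=\Gamma^2A^3/3-\Gamma A^2/2$, which gives the second term of Eq. (17).

## References

[1] T. Hatano and S. Sasa, Phys. Rev. Lett. **86**, 3463 (2001).

[2] M. Esposito and C. Van den Broeck, Phys. Rev. Lett. **104**, 090601 (2010).

[3] J. M. Horowitz and T. Sagawa, J. Stat. Phys. **156**, 55 (2014).

[4] D. Mandal and C. Jarzynski, arXiv:1507.06269.

[5] K. Sugie, D. Loutchko, and T. J. Kobayashi, arXiv:2611.14891.

[6] M. Esposito, M. A. Ochoa, and M. Galperin, Phys. Rev. Lett. **114**, 080602 (2015).

[7] A. Bruch, M. Thomas, S. Viola Kusminskiy, F. von Oppen, and A. Nitzan, Phys. Rev. B **93**, 115318 (2016).

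[8] A. Bruch, C. Lewenkopf, and F. von Oppen, Phys. Rev. Lett. **120**, 107701 (2018).

[9] A. Rolandi and M. Perarnau-Llobet, arXiv:2211.02065.

[10] A. Semenov and A. Nitzan, arXiv:1912.03773.

[11] K. Brandner, arXiv:2002.11063.

[12] E. Potanina, C. Flindt, M. Moskalets, and K. Brandner, arXiv:1906.04297.

[13] L. Tesser, H. Kirchberg, M. Acciai, and J. Splettstoesser, arXiv:2604.10322.

[14] I. R. A. C. Lucena, C. H. Lewenkopf, and A. R. Rocha, arXiv:2610.12652.

[15] W. Dou, J. Bätge, A. Levy, and M. Thoss, Phys. Rev. B **101**, 184304 (2020).

[16] K. Tong and W. Dou, arXiv:2204.09494.

[17] L. I. Glazman and M. E. Raikh, JETP Lett. **47**, 452 (1988).

[18] C. A. Stafford and A. Shastry, arXiv:1611.07546.

[19] H. Araki, Publ. RIMS Kyoto Univ. **11**, 809 (1976); M. Lewin and J. Sabin, Lett. Math. Phys. **104**, 691 (2014).

[20] P. Mehta and N. Andrei, arXiv:0705.4479; S. Andréys, A. Joye, and R. Raquépas, arXiv:2009.00604.

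[21] A.-P. Jauho, N. S. Wingreen, and Y. Meir, Phys. Rev. B **50**, 5528 (1994).

[22] M. Hasegawa and T. Kato, arXiv:2203.02870; *Second-order adiabatic expansions of heat and charge currents with nonequilibrium Green's functions*, arXiv:2404.16757.

[23] Yu. N. Demkov and V. I. Osherov, Sov. Phys. JETP **26**, 916 (1968).

[24] M. Sh. Birman and M. Solomyak, Integr. Equ. Oper. Theory **47**, 131 (2003).

[25] M. Nussbaum and A. Szkoła, Ann. Statist. **37**, 1040 (2009).

[26] N. Bode, S. Viola Kusminskiy, R. Egger, and F. von Oppen, Beilstein J. Nanotechnol. **3**, 144 (2012).

[27] M. Moskalets and M. Büttiker, Phys. Rev. B **66**, 205320 (2002).
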